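# A Molien formula in arbitrary characteristic, and Springer's theorem for all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the Hilbert series of any module of covariants of a finite group, in any characteristic $p$, as a sum over pairs $(P,g)$, where $P$ is a $p$-subgroup and $g$ is a $p$-regular element normalizing it. We prove that each term has an explicit denominator, determined by the action of $g$ on the fixed space of $P$. This expresses the whole principal part of the series, at every root of unity, in terms of pointwise stabilizers. We deduce a necessary and sufficient condition for Springer's theorem to hold for a regular element of an arbitrary finite linear group. We also remove the free-fibre and regularity hypotheses from the theorems of Broer, Reiner, Smith and Webb.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Other fields are covered by extension of scalars. If $p=0$, the only $p$-group is the trivial group. All groups are finite.

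Fix a Brauer lift $\zeta\mapsto\hat\zeta$ of the roots of unity of $k$ to $\mathbb C$. Brauer characters $\chi_W$ and all determinants are computed from lifted eigenvalues. For a graded module $W$ and a $p$-regular element $g$, put
$$\operatorname{tr}(g\mid W)=\sum_j\chi_{W_j}(g)\,t^j,\qquad \operatorname{Hilb}(W)=\operatorname{tr}(1\mid W).$$

Let $V$ and $U$ be finite-dimensional $kG$-modules, with $n=\dim V$. Put
$$S=k[V],\qquad M_G=(U\otimes S)^G,\qquad X_U(t)=\frac{\operatorname{Hilb}(M_G)}{\operatorname{Hilb}(S^G)}=\sum_i(-1)^i\operatorname{Hilb}\operatorname{Tor}_i^{S^G}(M_G,k).$$
Write $V(g,\zeta)$ for the $\zeta$-eigenspace of $g$, and $G_Y$ for the pointwise stabilizer of $Y\subseteq V$. An element $c\in G$ is *regular with eigenvalue $\zeta$* if some nonzero $v\in V(c,\zeta)$ has $G_v=1$.

### 1.1. Previous results

Springer [Sp] proved
$$X_U(\hat\zeta)=\chi_U(c)\tag{1}$$
for regular elements of complex reflection groups. Reiner, Stanton and Webb [RSW] extended his theorem on the coinvariant algebra to groups with polynomial invariants over any field. The strongest modular results known to me are those of Broer, Reiner, Smith and Webb [BRSW], for $G\subseteq GL(V)$. I use the numbering of their arXiv version. They allow a second group $\Gamma$ to act on $U$, commuting with $G$.

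* **Theorem 1.1.1.** The partial alternating sums of the $\operatorname{Tor}_i^{S^G}(M_G,k)$ alternately overestimate and underestimate $[U]$, and (1) holds for $c=1$.
* **Theorem 1.2.1.** If $S^G$ is polynomial and $c$ is regular, then (1) holds.
* **Theorem 1.3.1, the main theorem.** Let a group $C$ act linearly on $V$, commuting with $G$. Let $R\subseteq S^G$ be a $C$-stable graded Noether normalization. Let $\Phi$ be a $C$-stable fibre of $V\to\operatorname{Spec}R$, with coordinate ring $A$. If $G$ acts freely on $\Phi$, then in the Grothendieck ring of $\Gamma\times C$,
$$\sum_i(-1)^i[\operatorname{Tor}^R_i(M_G,k)]=[(U\otimes A)^G].\tag{2}$$

For non-polynomial $S^G$, their Proposition 4.2.1 deduces (1) from three hypotheses on an auxiliary Noether normalization. Non-regular eigenvectors of complex reflection groups were treated by Bonnafé, Lehrer and Michel [BLM].

Molien's formula computes $\operatorname{Hilb}(M_G)$ when $U$ is projective. Hughes and Kemper [HK] found a replacement for it when $p^2\nmid|G|$. For general $G$, the second Laurent coefficient at $t=1$ is a sum of contributions from pointwise stabilizers of hyperplanes. This is due to Benson and Crawley-Boevey [BCB] for $U=k$, and to Broer and Chuai [BrC] for all $U$.

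Bleher and Chinburg [BlC] and Symonds [Sy] bound the growth of the non-projective summands of $S$ by dimensions of fixed spaces of $p$-subgroups. Such bounds do not distinguish between roots of unity. They therefore do not in general control the lower-order poles at $\hat\zeta\ne1$, on which (1) depends.

### 1.2. New results

Let a group $\tilde G$ act linearly, not necessarily faithfully, on $V$ and $U$. Let $G\le\tilde G$, and let $\sigma\in\tilde G$ be a $p$-regular element normalizing $G$. This includes the setting of [BRSW], where $\tilde G=\Gamma\times G\times C$.

A *pair* $(P,g)$ consists of a $p$-subgroup $P$ and a $p$-regular element $g$ normalizing $P$. Let $\mathcal P(G,\sigma)$ be the set of pairs with $P\le G$ and $g\in\sigma G$. Let $\mu_g$ be the Möbius function of the poset of subgroups of $P$ normalized by $g$. Define
$$\Psi_{P,g}(t)=\sum_{Q\le P,\ Q^g=Q}\mu_g(Q,P)\,|C_Q(g)|\,\operatorname{tr}(g\mid M_Q).$$
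This series depends only on the restrictions of $V$ and $U$ to $P\langle g\rangle$.

**Theorem A (modular Molien formula).**

(a) $\displaystyle \operatorname{tr}(\sigma\mid M_G)=\frac1{|G|}\sum_{(P,g)\in\mathcal P(G,\sigma)}\Psi_{P,g}(t)$.

(b) For every pair there is a polynomial $N_{P,g}\in\mathbb C[t]$ such that
$$\Psi_{P,g}(t)=\frac{N_{P,g}(t)}{\det\big(1-(tg^{-1})^{|P|}\,\big|\,V^P\big)}.$$

(c) $\Psi_{1,g}=\chi_U(g)/\det(1-tg^{-1}\mid V)$. If $P\ne1$ and $U$ is projective over $P$, then $\Psi_{P,g}=0$.

The main point is (b). Parts (a) and (c) follow from Conlon's induction theory. I do not give a closed form for the numerators with $P\ne1$, and the applications do not need one.

Now let $z\in\mathbb C$ be any root of unity, possibly of order divisible by $p$. Let $\zeta\in k$ be the root of unity for which $z/\hat\zeta$ has $p$-power order. Let $\mathcal L$ be the set of intersections of one or more of the spaces $V(g,\zeta)$, $g\in\sigma G$.

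For $Y\in\mathcal L$ there is a $p$-regular $\sigma_Y\in\sigma G$ acting on $Y$ as the scalar $\zeta$ (see §4). Put
$$F_Y(t)=|G_Y|\operatorname{tr}(\sigma_Y\mid M_{G_Y}).$$
Let $\mathcal L_m=\{Y\in\mathcal L:\dim Y\ge m\}$. Define integers $w_m(Y)$ recursively by
$$\sum_{Y\in\mathcal L_m,\ Y\subseteq Z}w_m(Y)=1\qquad(Z\in\mathcal L_m).$$
Write $\equiv_m$ for equality modulo rational functions whose pole order at $z$ is less than $m$.

**Theorem B (principal parts).** Let $m\ge1$.

(a) $\displaystyle |G|\operatorname{tr}(\sigma\mid M_G)\equiv_m\sum_{Y\in\mathcal L_m}w_m(Y)F_Y(t)$.

(b) If $U$ is projective over $G_Y$ for all $Y\in\mathcal L_m$, then
$$|G|\operatorname{tr}(\sigma\mid M_G)\equiv_m\sum_{g\in\sigma G,\ g\ p\text{-regular}}\frac{\chi_U(g)}{\det(1-tg^{-1}\mid V)}.$$

For faithful $G$ and $z=1$, the case $m=n$ of (a) gives [BRSW, Theorem 1.1.1(iii)]. The case $m=n-1$ is the formula of [BCB] and [BrC]. The case $m=1$ gives the entire principal part at every root of unity.

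In the remaining theorems, $G\subseteq GL(V)$.

**Theorem C (Springer's theorem for arbitrary groups).** Let $c\in G$ and $E=V(c,\zeta)\neq0$. Suppose that $c$ is regular with eigenvalue $\zeta$, or more generally that $p\nmid|G_E|$. The following are equivalent.

1. For every $U$, the function $X_U$ is regular at $\hat\zeta$ and $X_U(\hat\zeta)=\chi_U(c)$.
2. The same holds for every projective $U$.
3. Every $g\in G$ with $\dim V(g,\zeta)\ge\dim E$ is conjugate to $c$.

Condition 3 is the one Springer used in characteristic zero. It involves neither the invariant ring nor a Noether normalization. The $\Gamma$-equivariant form of condition 1 follows by decomposing $U$ into eigenspaces for each $p$-regular element of $\Gamma$.

**Theorem D (no free fibre).** Let $\Gamma,C,R$ be as in [BRSW, Theorem 1.3.1], and let $e(U)$ be the left side of (2).

(a) With no hypothesis on any fibre, for $p$-regular $\sigma\in\Gamma\times C$ we have
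$$\chi_{e(U)}(\sigma)=\sum_Y\frac1{|G:G_Y|}\left.\frac{\operatorname{tr}(\sigma_Y\mid M_{G_Y})}{\operatorname{tr}(\sigma\mid R)}\right|_{t=1}.$$
Here $Y$ runs over the distinct spaces $V^g$, $g\in\sigma G$, of dimension $\dim(\operatorname{Spec}R)^\sigma$, and $\sigma_Y\in\sigma G$ is $p$-regular and fixes $Y$ pointwise.

(b) Let $\Phi$ be any $C$-stable fibre. Then (2) holds whenever $U$ is projective over $G_w$ for every $w\in\Phi$. It holds for all $U$ if and only if $p\nmid|G_w|$ for every $w\in\Phi$.

For the last theorem, let $v\ne0$ be any eigenvector of any $c\in G$, say $cv=\zeta v$. Put $K=G_v$ and $C=\langle\zeta\rangle$. In degree $j$, let $\zeta$ act on $S^G$ and $M_G$ as $\zeta^j$, and on $S^K$ and $M_K$ as $\zeta^jc$. This is well defined, since $c$ normalizes $K$ and $c^{|C|}\in K$. For $H\in\{G,K\}$, put
$$T_i(H)=[\operatorname{Tor}_i^{S^H}(M_H,k)]$$
in the Grothendieck ring of $\Gamma\times C$, which is ordered by composition multiplicities.

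**Theorem E (no regularity).** For every $m\ge0$,
$$\sum_{i=0}^m(-1)^{m-i}T_i(G)\ \ge\ \sum_{i=0}^m(-1)^{m-i}T_i(K).$$
If $M_G$ has finite projective dimension over $S^G$, for instance if $S^G$ is polynomial, then
$$\sum_i(-1)^iT_i(G)=\sum_i(-1)^iT_i(K),$$
and both sums are finite.

When $K=1$, we have $T_0(K)=[U]$, with $\zeta$ acting as $c$, and $T_i(K)=0$ for $i>0$. That case recovers [BRSW, Theorem 1.2.1] and adds the cyclic group to the inequalities of [BRSW, Theorem 1.1.1].

## 2. Proof of Theorem A(a) and A(c)

For a group $L$, let $a(L)$ be its complexified Green ring. This has the indecomposable finite-dimensional $kL$-modules as a basis, with multiplication given by tensor product. Let $\ell:a(L)\to\mathbb C$ be the linear map $[W]\mapsto\dim W^L$.

A module is a *$p$-permutation module* if its restriction to a Sylow $p$-subgroup is a permutation module. These modules span a subring $pp(L)$. For a pair $(P,g)$ and such a module $W$, let $\tau_{P,g}(W)$ be the Brauer character value of $g$ on the Brauer quotient
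$$W^P\Big/\sum_{Q<P}\operatorname{Tr}_Q^PW^Q.$$
If $P$ permutes a basis of $W$, the fixed basis vectors give a basis of this quotient. We use the following standard result.

**Conlon's theorem** ([Co]; see [Be, I, §5.5] or [BT]). *The maps $\tau_{P,g}:pp(L)\to\mathbb C$ are ring homomorphisms that depend only on the conjugacy class of the pair. Together they separate the elements of $pp(L)$.*

For $K\le L$ and a $p$-regular $c\in N_L(K)$, put
$$x_{K,c}=\sum_{\theta\in\operatorname{Hom}(K\langle c\rangle/K,\,k^\times)}\hat\theta(c)^{-1}\,[\operatorname{Ind}_{K\langle c\rangle}^L\theta]\ \in pp(L).$$
By Frobenius reciprocity, $\ell([\operatorname{Ind}\theta][W])$ is the multiplicity of $\theta^{-1}$ in $W^K$. Hence, for every $kL$-module $W$,
$$\ell(x_{K,c}[W])=\chi_{W^K}(c).\tag{3}$$
The Brauer quotient of $\operatorname{Ind}\theta$ at a $p$-subgroup $P'$ is the sum of the lines indexed by the $P'$-fixed cosets. Orthogonality of the characters $\theta$ therefore gives
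$$\tau_{P',h}(x_{K,c})=\frac1{|K|}\#\{u\in L: P'^u\le K,\ h^u\in cK\}.\tag{4}$$

For a pair $(P,g)$, put
$$y_{P,g}=\sum_{Q\le P,\ Q^g=Q}\mu_g(Q,P)\,|C_Q(g)|\,x_{Q,g}.$$
By (3), for any $L$ with $P\langle g\rangle\le L\le\tilde G$,
$$\Psi_{P,g}(t)=\sum_j\ell\big(y_{P,g}[U\otimes S_j]\big)\,t^j.\tag{5}$$
The next lemma is a form of the idempotent formula of Bouc and Thévenaz [BT].

**Lemma 1.** *We have $\tau_{P',h}(y_{P,g})=\#\{u\in L:(P'^u,h^u)=(P,g)\}$. Consequently*
$$x\,y_{P,g}=\tau_{P,g}(x)\,y_{P,g}\qquad(x\in pp(L)).\tag{6}$$

*Proof.* Let $Q$ be a $p$-group normalized by $g$. By Schur–Zassenhaus, the $p$-regular elements of $gQ$ form one $Q$-conjugacy class, of size $|Q:C_Q(g)|$. The set $\{u:P'^u\le Q,\ h^u\in gQ\}$ is stable under right multiplication by $Q$, and $u\mapsto h^u$ maps it equivariantly to this class. So (4) gives
$$|C_Q(g)|\,\tau_{P',h}(x_{Q,g})=\#\{u:P'^u\le Q,\ h^u=g\}.$$
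Therefore
$$\tau_{P',h}(y_{P,g})=\sum_{u:\,h^u=g}\ \ \sum_{P'^u\le Q\le P,\ Q^g=Q}\mu_g(Q,P).$$
Since $g=h^u$ normalizes $P'^u$, the inner sum is $1$ if $P'^u=P$ and $0$ otherwise. Equation (6) now follows from Conlon's theorem. ∎

Take $L=\tilde G$. Lemma 1 and (4) show that every $\tau_{P',h}$ takes the same value on the two sides of
$$\sum_{(P,g)\in\mathcal P(G,\sigma)}y_{P,g}=|G|\,x_{G,\sigma},$$
so this identity holds. Multiply it by $[U\otimes S_j]$ and apply $\ell$. By (3) and (5), this proves A(a).

The first assertion of A(c) holds because $\operatorname{tr}(g\mid S)=1/\det(1-tg^{-1}\mid V)$. For the second, take $L=P\langle g\rangle$. Each $U\otimes S_j$ is free over $P\neq1$, so it is a $p$-permutation module with zero Brauer quotient at $P$. By (5) and (6), $\Psi_{P,g}=0$. ∎

## 3. Proof of Theorem A(b)

By A(c) we may assume $P\ne1$. Put $H=P\rtimes\langle g\rangle$. We will express $\Psi_{P,g}$ as a linear combination of graded traces on $S^P$-modules supported on $V^P$.

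For a bounded complex $D$ of finite-dimensional $kH$-modules, put $[D]=\sum_i(-1)^i[D^i]\in a(H)$. This class is zero if $D$ is contractible.

The next lemma is closely related to Dress's work on relatively split sequences ([Dr]; [Be, I, §5.7]), and I take the idea of using tensor induction from that theory.

**Lemma 2.** *There is a bounded complex $D$ of finite-dimensional $kH$-modules that is contractible over every proper subgroup of $P$, with $[D]\in pp(H)$ and $\tau_{P,g}([D])\ne0$.*

*Proof.* It suffices to construct, for each maximal subgroup $Q$ of $P$, a complex $D_Q$ that is contractible over $Q$ and has the last two properties. Then $D=\bigotimes_QD_Q$ works.

*Step 1: a complex for the normalizer.* The subgroup $Q$ is normal of index $p$ in $P$. Hence $N_H(Q)=P\rtimes\langle h\rangle$, where $h=g^s$ and $s=|H:N_H(Q)|$. Conjugation by $h$ acts on $P/Q$ as the $\alpha$-th power map for some $\alpha\in\mathbb F_p^\times$.

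Let $\Lambda=k[P/Q]$, with $P$ acting by multiplication and $h$ by conjugation. Let $J$ be its augmentation ideal, so that $J^p=0$. For $0\le i<p$, the module $J^i/J^{i+1}$ is one-dimensional, with $P$ acting trivially and $h$ acting as $\alpha^i$. Put
$$B=\bigoplus_{i=0}^{p-1}J^i/J^{i+1},\qquad J'=\bigoplus_{i=1}^{p-1}J^i.$$
Then $\chi_B(h)=\sum_{i=0}^{p-1}\hat\alpha^i$. This equals $p$ if $\alpha=1$ and equals $1$ otherwise, so it is a nonzero complex number.

The direct sum of the sequences $0\to J^{i+1}\to J^i\to J^i/J^{i+1}\to0$ is an exact complex
$$\mathcal E:\quad 0\to J'\to\Lambda\oplus J'\to B\to0,$$
which we place in degrees $0,1,2$. Since $Q$ acts trivially on it, $\mathcal E$ is contractible over $Q$.

*Step 2: tensor induction.* For a bounded complex $\mathcal F$ of $kN_H(Q)$-modules, let $\operatorname{Ten}\mathcal F$ be the tensor-induced complex of $kH$-modules [Be, II, §4.1]. Its underlying complex is $\mathcal F^{\otimes s}$. An element $u\in P$ acts on factor $i$, for $0\le i<s$, as $g^{-i}ug^i$, and
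$$g(e_0\otimes\dots\otimes e_{s-1})=\pm\, he_{s-1}\otimes e_0\otimes\dots\otimes e_{s-2},$$
with the Koszul sign. Put $D_Q=\operatorname{Ten}\mathcal E$. It is contractible over $Q$ because its zeroth tensor factor is.

*Step 3: the class of $D_Q$.* Let $\mathcal E'$ have the same terms as $\mathcal E$, with differentials the inclusion of the summand $J'$ followed by zero. Let $\mathcal E''$ consist of $\Lambda$ in degree $1$ and $B$ in degree $2$, with zero differential.

The complexes $\operatorname{Ten}\mathcal E$ and $\operatorname{Ten}\mathcal E'$ have the same terms. The projection $\mathcal E'\to\mathcal E''$ is a homotopy equivalence. So the cone of the induced $H$-map $\operatorname{Ten}\mathcal E'\to\operatorname{Ten}\mathcal E''$ is contractible over $P$. Since $p\nmid|H:P|$, averaging a contraction shows that the cone is contractible over $H$. Thus
$$[D_Q]=[\operatorname{Ten}\mathcal E'']\quad\text{in }a(H).$$

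The term of $\operatorname{Ten}\mathcal E''$ in degree $2s$ is $B^{\otimes s}$, on which $P$ acts trivially. Over $P$, every other term is a sum of tensor products of permutation modules, each product having a conjugate of $\Lambda$ as a factor. Such a term is a permutation module on a $P$-set without fixed points. Hence $[D_Q]\in pp(H)$ and $\tau_{P,g}([D_Q])=\chi_{B^{\otimes s}}(g)$.

Choose an $h$-eigenbasis of $B$. Then $g$ permutes the lines spanned by tensors of basis vectors. There are no signs, since $B$ lies in even degree. Only the fixed lines, spanned by the tensors $b^{\otimes s}$, contribute to the character. So $\chi_{B^{\otimes s}}(g)=\chi_B(h)\ne0$. ∎

Let $I=\sum_{Q<P}\operatorname{Tr}_Q^P(S^Q)$, a homogeneous ideal of $S^P$. The second assertion below is well known (see [Fl], [Sy]).

**Lemma 3.** *For every finite-dimensional $kH$-module $W$, the ideal $I$ annihilates the cohomology of $(D\otimes W\otimes S)^P$. The zero set of $I$ in $V$ is contained in $V^P$.*

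*Proof.* Let $Q<P$ and $f\in S^Q$. Choose a $Q$-linear map $\eta$ on $D$ with $d\eta+\eta d=1$. Then
$$\eta_f=\sum_{u\in P/Q}u\eta u^{-1}\otimes1\otimes u(f)$$
is a $P$-linear operator on $D\otimes W\otimes S$, and $d\eta_f+\eta_fd$ is multiplication by $\operatorname{Tr}_Q^Pf$. This proves the first assertion.

Let $w\notin V^P$ and $Q=P_w$. Choose $f_0\in S$ equal to $1$ at $w$ and $0$ on the rest of the orbit $Pw$. The $Q$-invariant $f=\prod_{u\in Q}uf_0$ has the same values on $Pw$. So $(\operatorname{Tr}_Q^Pf)(w)=1$. ∎

We also need a standard consequence of the Koszul complex. Let $N$ be a finitely generated nonnegatively graded module over a finitely generated connected graded algebra, with compatible actions of a $p$-regular element $g$. Let $f_1,\dots,f_m$ be homogeneous of positive degrees $d_i$, with $gf_i=\epsilon_if_i$ and $\dim_k N/(f)N<\infty$. The Koszul homology is then finite-dimensional, and taking Euler characteristics gives
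$$\prod_i(1-\hat\epsilon_it^{d_i})\cdot\operatorname{tr}(g\mid N)=\sum_i(-1)^i\operatorname{tr}\big(g\mid H_i(f;N)\big)\in\mathbb C[t].\tag{7}$$

**Proof of A(b).** Work in $a(H)$. By (4), $\tau_{P,g}(x_{P,g})=|H:P|$. So (6) and Lemma 2 give
$$x_{P,g}\,[D]\,y_{P,g}=\kappa\,y_{P,g},\qquad\kappa=|H:P|\,\tau_{P,g}([D])\neq0.$$
On the left, write $y_{P,g}=\sum_\nu a_\nu[W_\nu]$ as a finite linear combination of modules. Multiply by $[U\otimes S_j]$, apply $\ell$, and use (3) and (5). This gives
$$\kappa\,\Psi_{P,g}=\sum_\nu a_\nu\sum_i(-1)^i\operatorname{tr}\big(g\mid(D^i\otimes W_\nu\otimes U\otimes S)^P\big)=\sum_{\nu,i}(-1)^ia_\nu\operatorname{tr}(g\mid N_\nu^i),\tag{8}$$
where $N^i_\nu$ is the $i$-th cohomology of $(D\otimes W_\nu\otimes U\otimes S)^P$. Each $N_\nu^i$ is a finitely generated graded $S^P$-module with a compatible action of $g$. By Lemma 3 it is annihilated by $I$.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $g$ on $V^P$. Since $g$ is $p$-regular, there are linear forms $\xi_1,\dots,\xi_m$ on $V$ with $g\xi_i=\lambda_i^{-1}\xi_i$ that restrict to a basis of $(V^P)^*$. Put
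$$f_i=\prod_{u\in P}u\xi_i\in S^P.$$
Then $\deg f_i=|P|$ and $gf_i=\lambda_i^{-|P|}f_i$. Moreover $f_i=\xi_i^{|P|}$ on $V^P$.

By Lemma 3, the only common zero of $I$ and the $f_i$ is the origin. So $S^P/(I,f_1,\dots,f_m)$ is finite-dimensional, and (7) applies to every $N_\nu^i$. By (8),
$$\prod_i\big(1-(t\hat\lambda_i^{-1})^{|P|}\big)\cdot\Psi_{P,g}$$
is a polynomial. ∎

## 4. Principal parts and Springer's identity

### Proof of Theorem B

Let $Y\in\mathcal L$. Some $g\in\sigma G$ acts on $Y$ as $\zeta$. Its $p$-part lies in $G$, because $G\langle\sigma\rangle/G$ has order prime to $p$. That $p$-part acts on $Y$ as a scalar of $p$-power order, hence trivially. So the $p$-regular part of $g$ can serve as $\sigma_Y$. Any choice of $\sigma_Y$ normalizes $G_Y$, and $\sigma_YG_Y$ is the set of all elements of $\sigma G$ acting on $Y$ as $\zeta$.

To a pair $(P,g)\in\mathcal P(G,\sigma)$ attach the subspace
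$$Z(P,g)=V^P\cap V(g,\zeta)=\bigcap_{u\in P}V(gu,\zeta)\in\mathcal L.$$
The polynomial $1-(t\hat\lambda^{-1})^{|P|}$ has simple roots, and it can vanish at $z$ only if $\lambda=\zeta$. Thus A(b) shows:
$$\text{the pole order of }\Psi_{P,g}\text{ at }z\text{ is at most }\dim Z(P,g).\tag{9}$$
Also, $Z(P,g)\supseteq Y$ if and only if $(P,g)\in\mathcal P(G_Y,\sigma_Y)$. Applying A(a) to $(G_Y,\sigma_Y)$ gives
$$F_Y=\sum_{Z(P,g)\supseteq Y}\Psi_{P,g}.\tag{10}$$
By the definition of $w_m$,
$$\sum_{Y\in\mathcal L_m}w_m(Y)F_Y=\sum_{\dim Z(P,g)\ge m}\Psi_{P,g}.$$
Part (a) now follows from A(a) and (9).

For (b), consider a pair with $P\neq1$. Either $\dim Z(P,g)<m$, or $P\le G_Y$ for $Y=Z(P,g)\in\mathcal L_m$. In the first case $\Psi_{P,g}\equiv_m0$ by (9). In the second case $\Psi_{P,g}=0$ by A(c). The pairs with $P=1$ give the stated sum. ∎

**Example 1 (the third Laurent coefficient).** Let $G\subseteq GL(V)$, $n\ge3$, $\sigma=1$ and $z=1$. Let $\gamma(G)$ be the coefficient of $(1-t)^{2-n}$ in $|G|\operatorname{Hilb}(M_G)$. Theorem B(a) with $m=n-2$ gives the next formula after that of [BCB] and [BrC]:
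$$\gamma(G)=\sum_{Z\in\mathcal L,\ \operatorname{codim}Z=2}\gamma(G_Z)\ +\sum_{Y\in\mathcal L,\ \operatorname{codim}Y=1}(1-n_Y)\,\gamma(G_Y).$$
Here $n_Y$ is the number of codimension-two members of $\mathcal L$ contained in $Y$.

### Proof of Theorem C

If $d$ is the order of $\zeta$, then $c^d\in G_E$. So $c$ is $p$-regular.

**3 ⇒ 1.** Take $\sigma=1$, $z=\hat\zeta$ and $m=\dim E$. By condition 3, $\mathcal L_m$ consists of the $G$-translates of $E$. Their pointwise stabilizers have order prime to $p$, so Theorem B(b) applies to every $U$. The terms with $g$ not conjugate to $c$ have pole order less than $m$. Hence
$$\operatorname{Hilb}(M_G)\equiv_m\frac{\chi_U(c)}{|C_G(c)|\det(1-tc^{-1}\mid V)}.$$
The denominator vanishes to order exactly $m$ at $\hat\zeta$. Dividing by the same relation for $U=k$ gives condition 1.

**1 ⇒ 2** is trivial.

**2 ⇒ 3.** For projective $U$, Theorem A gives
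$$X_U=\sum_g\chi_U(g)\,\omega_g,\qquad\omega_g(t)=\frac1{|C_G(g)|\det(1-tg^{-1}\mid V)\operatorname{Hilb}(S^G)},$$
where $g$ runs over representatives of the $p$-regular classes. The Brauer characters of the indecomposable projective modules form a basis of the functions on these classes. So condition 2 implies that every $\omega_g$ is regular at $\hat\zeta$, with value $1$ if $g$ is conjugate to $c$ and value $0$ otherwise.

The order of vanishing of $\omega_g/\omega_c$ at $\hat\zeta$ is $\dim E-\dim V(g,\zeta)$. This proves condition 3 for $p$-regular $g$.

Now let $g$ be arbitrary, with $\dim V(g,\zeta)\ge\dim E$. Its $p$-regular part acts as $\zeta$ on $V(g,\zeta)$, so after conjugation we may assume that this part is $c$. Then $V(g,\zeta)=E$. The $p$-part of $g$ therefore lies in $G_E$ and is trivial. So $g=c$. ∎

**Example 2 (cyclic sieving for vectors and covectors).** Let $G=GL_r(\mathbb F_q)$, let $W=k^r$ be its natural module, and let
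$$V=W^{\oplus a}\oplus(W^*)^{\oplus b},\qquad a>b\ge0.$$
Let $c$ be any element of a Singer subgroup $\mathbb F_{q^r}^\times\subseteq G$, and let $\zeta$ be an eigenvalue of $c$ on $W$. Then for every subgroup $H\le G$,
$$\left.\frac{\operatorname{Hilb}(k[V]^H)}{\operatorname{Hilb}(k[V]^G)}\right|_{t=\hat\zeta}=\big|(G/H)^c\big|.$$

To prove this, note first that the Galois conjugates of $W(c,\zeta)$ span $W$, so $G_E=1$. Put $e=[\mathbb F_q(\zeta):\mathbb F_q]$. For $g\in G$, put $\alpha=\dim W(g,\zeta)$ and $\beta=\dim W(g,\zeta^{-1})$. Then $\dim V(g,\zeta)=a\alpha+b\beta$.

If $\zeta^{-1}$ is Galois conjugate to $\zeta$, then $\beta=\alpha\le r/e$. Otherwise $\alpha+\beta\le r/e$. In both cases the maximum of $a\alpha+b\beta$ occurs exactly when $\alpha=r/e$. Then $g$ is semisimple with the same characteristic polynomial as $c$, so it is conjugate to $c$. Now apply Theorem C to $U=k[G/H]$, for which $M_G\cong k[V]^H$.

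If instead $0<a\le b$ and $\zeta^{-1}$ is not Galois conjugate to $\zeta$, then $c^{-1}$ violates condition 3. In that case (1) fails for some $U$.

**Example 3 (the hypothesis on $G_E$ cannot be dropped).** Let $p$ be odd, and take
$$G=\left\{\begin{pmatrix}\pm1&b\\0&1\end{pmatrix}:b\in\mathbb F_p\right\},\qquad c=\operatorname{diag}(-1,1),\qquad\zeta=-1.$$
Condition 3 holds, but $|G_E|=p$. We have $S^G=k[(x^p-xy^{p-1})^2,y]$ and $S^{\langle c\rangle}=k[x^2,y]$. For the projective module $U=k[G/\langle c\rangle]$,
$$X_U(t)=\frac{1-t^{2p}}{1-t^2},\qquad X_U(-1)=p\ne1=\chi_U(c).$$
Thus Corollary 4.1.2 in the arXiv version of [BRSW] also needs an extra hypothesis in the modular case. Its proof applies Molien's formula to the trivial module, which is then not projective.

## 5. Proof of Theorem D

Take $\tilde G=\Gamma\times G\times C$, with $\Gamma$ acting trivially on $V$ and $C$ acting trivially on $U$. Use the notation of §4 with $z=1$.

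**(a)** Choose homogeneous polynomial generators of $R$ that are eigenvectors of $\sigma$. If $b$ of them are fixed, then $(\operatorname{Spec}R)^\sigma$ is an affine space of dimension $b$, and $1/\operatorname{tr}(\sigma\mid R)$ vanishes to order $b$ at $t=1$. By (7) and A(a),
$$\chi_{e(U)}(\sigma)=\left.\frac{\operatorname{tr}(\sigma\mid M_G)}{\operatorname{tr}(\sigma\mid R)}\right|_{t=1}=\frac1{|G|}\sum_{(P,g)\in\mathcal P(G,\sigma)}\left.\frac{\Psi_{P,g}}{\operatorname{tr}(\sigma\mid R)}\right|_{t=1}.\tag{11}$$

The finite map $\phi:V\to\operatorname{Spec}R$ sends $V^g$ into $(\operatorname{Spec}R)^\sigma$ for each $g\in\sigma G$. So $\dim Z(P,g)\le\dim V^g\le b$. By (9), every term of (11) is defined, and only pairs with $\dim Z(P,g)=b$ can contribute. For these pairs $Z(P,g)=V^g$. Grouping them by this subspace and using (10) gives (a).

**(b)** Suppose $U$ is projective over $G_w$ for all $w\in\Phi$. If $\dim Z(P,g)=b$, then $\phi(Z(P,g))$ is closed of dimension $b$, so it is all of $(\operatorname{Spec}R)^\sigma$. Hence $Z(P,g)$ contains a point $w\in\Phi$, and $P\le G_w$. By A(c), only pairs with $P=1$ contribute to (11). Since $S$ is free over $R$, we obtain
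$$\chi_{e(U)}(\sigma)=\frac1{|G|}\sum_{g\in\sigma G,\ g\ p\text{-regular}}\chi_U(g)\,\chi_{S/R_+S}(g).\tag{12}$$
Filter $A$ by degree. Its associated graded ring is an equivariant quotient of $S/R_+S$, and both have dimension $\operatorname{rank}_RS$. So $\chi_A=\chi_{S/R_+S}$.

The ring $A$ is the product of its local rings $A_w$, $w\in\Phi$. Hence
$$U\otimes A\cong\bigoplus_{w\in\Phi/G}\operatorname{Ind}_{G_w}^G(U\otimes A_w)$$
is projective over $G$. Apply A(a) and A(c) with $V$ replaced by $0$ and $U$ by $U\otimes A$. They show that the right side of (12) is $\chi_{(U\otimes A)^G}(\sigma)$. This proves (2). In particular, (2) holds for all $U$ if every $G_w$ has order prime to $p$.

Conversely, suppose (2) holds for all $U$. Part (a) with $\sigma=1$ gives
$$\dim\operatorname{Hom}_{kG}(U^*,A)=\frac{\dim U\cdot\dim A}{|G|}.$$
The right side is additive on short exact sequences. So the left exact functor $\operatorname{Hom}_{kG}(-,A)$ is exact on finite-dimensional modules. Thus $A$ is injective, hence projective, over $kG$.

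For $w\in\Phi$, evaluation at $w$ splits the inclusion of the constants $k\to A$ as a map of $kG_w$-modules. So the trivial $kG_w$-module is projective, and $p\nmid|G_w|$. ∎

## 6. Proof of Theorem E

The proof combines degeneration of fibres, as in [BRSW], with the local comparison of $V/G$ and $V/K$, as in [Ke].

Put $\Theta=\Gamma\times C$. Let $\theta$ be the operator $\zeta^jc$ on $S_j$ and on $U\otimes S_j$. On $S$ it is induced by the linear map $\zeta^{-1}c$, which fixes $v$. Let $k_v$ denote the residue field at $v$, viewed as a module over $S^G$ or $S^K$. The corresponding maximal ideals are $\Theta$-stable.

**Step 1: degeneration.** Choose a $\Theta$-equivariant graded free resolution of $M_G$ with terms $S^G\otimes W_i$, where the $W_i$ are finite-dimensional graded $k\Theta$-modules. One obtains it by repeatedly choosing a finite-dimensional graded $\Theta$-stable space of generators. It need not be minimal.

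Tensoring with $k$ and with $k_v$ gives two complexes of $k\Theta$-modules with the same terms $W_i$. Call their differentials $d^0$ and $d^v$. The map $d^0$ preserves degree, and $d^v-d^0$ strictly lowers it. So $\operatorname{im}d_i^0$ is contained in the associated graded module of $\operatorname{im}d^v_i$, and
$$[\operatorname{im}d_i^0]\le[\operatorname{im}d_i^v].$$
The homology of either complex satisfies
$$\sum_{i=0}^m(-1)^{m-i}[H_i]=\sum_{i=0}^m(-1)^{m-i}[W_i]-[\operatorname{im}d_{m+1}].$$
Therefore
$$\sum_{i=0}^m(-1)^{m-i}T_i(G)\ge\sum_{i=0}^m(-1)^{m-i}[\operatorname{Tor}_i^{S^G}(M_G,k_v)].\tag{13}$$

**Step 2: completion.** Let $H\in\{G,K\}$, and complete $S^H$ at the image of $v$. Completion is flat, so it commutes with taking $H$-invariants. It turns $S$ into $\prod_{w\in Hv}\hat S_w$. Since $H_v=K$, projection onto the factor at $v$ gives
$$\widehat{S^H}\cong(\hat S_v)^K,\qquad\widehat{M_H}\cong(U\otimes\hat S_v)^K.$$
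So the $\Theta$-equivariant inclusions $S^G\subseteq S^K$ and $M_G\subseteq M_K$ become isomorphisms after completion. Tor against the residue field is unchanged by completion. Hence, as $k\Theta$-modules,
$$\operatorname{Tor}_i^{S^G}(M_G,k_v)\cong\operatorname{Tor}_i^{S^K}(M_K,k_v).$$

**Step 3: translation.** Translation by $v$, acting on $S$ and on the second factor of $U\otimes S$, commutes with $K$, $\theta$ and $\Gamma$. It therefore gives a $\Theta$-equivariant automorphism of the pair $(S^K,M_K)$ that carries the maximal ideal of $v$ to that of $0$. Thus
$$[\operatorname{Tor}_i^{S^K}(M_K,k_v)]=T_i(K).$$
Together with (13) and Step 2, this proves the inequalities.

Adding the inequalities for $m$ and $m-1$ gives $T_m(G)\ge T_m(K)$. If $M_G$ has finite projective dimension, both classes therefore vanish for large $m$. The inequalities for large even $m$ and large odd $m$ then give the asserted equality. ∎
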